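# The sharp threshold for fast diffusion in high-dimensional Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T(n,\varepsilon)$ be the shortest time in which an analytic ($\alpha=1$) or $\alpha$-Gevrey perturbation of size $\varepsilon$ can move an action of $h=\frac12(I_1^2+\dots+I_{n-1}^2)+I_n$ by one unit. We prove
$$c\exp\big(c\,\varepsilon^{-\frac1{2\alpha n}}\big)\le \varepsilon\,T(n,\varepsilon)\le n^{22}\exp\big(C\varepsilon^{-\frac1{2\alpha(n-2)}}\big)$$
for all $n\ge3$ and $0<\varepsilon\le1$, with constants independent of $n$. Consequently, drift in time $\varepsilon^{-O(1)}$ is possible exactly when $\varepsilon\ge (O(n\log n))^{-2\alpha n}$. This improves a theorem of Bounemoura and answers his question about drift in linear time.

## 1. Introduction

### Setting

We use the setting of [B]. Let $\mathbb T=\mathbb R/\mathbb Z$, $R\ge1$ and $B=(-R,R)^n$. On $\mathbb T^n\times B$ consider
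$$H=h(I)+f(\theta,I),\qquad h(I)=\tfrac12|I'|^2+I_n,\qquad I=(I',I_n).$$
Here $|\cdot|$ is the Euclidean norm. The size $\|f\|$ of the real function $f$ is measured in one of two ways.

* **(G)** For fixed $\alpha\ge1$ and $L>0$, put $\|f\|=\sum_{l\in\mathbb N^{2n}}L^{\alpha|l|}\,l!^{-\alpha}\sup|\partial^lf|$, where $|l|$ is the length of the multi-index.
* **(A)** For fixed $\varrho>0$, $f$ is holomorphic on the complex $\varrho$-neighbourhood of $\mathbb T^n\times B$ for the sup norm, and $\|f\|$ is the supremum of $|f|$ there. In this case put $\alpha=1$.

**All constants $c,C,c_0,C_0,\dots$ are positive and depend only on $R$ and on $(\alpha,L)$ or $\varrho$. They never depend on $n$.**

Let $T(n,\varepsilon)$ be the infimum of the times $\tau>0$ for which some $f$ with $\|f\|\le\varepsilon$ has a solution in $\mathbb T^n\times B$ with $|I'(\tau)-I'(0)|_\infty\ge1$.

### Previous results

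For fixed $n$, the actions are stable for times $\exp(c_n\varepsilon^{-a})$ with $a=1/(2\alpha n)$. This is due to Lochak–Neishtadt [LN] and Pöschel [P] in the analytic case, and to Marco–Sauzin [MS] in the Gevrey case. Bounemoura–Marco [BM] obtained every $a<1/(2\alpha(n-1))$, and Zhang–Zhang [ZZ] every $a<1/(2(n-2))$ in the analytic case. Unstable examples with $a=1/(2\alpha(n-2))$ were constructed by Herman–Marco–Sauzin [MS] for $\alpha>1$, and by Bessi [Be1, Be2] and Zhang [Z] for $\alpha=1$; see also [LM]. These examples are stated for fixed $n$ and $\varepsilon\to0$.

For large $n$, a regime of power-law diffusion was predicted heuristically by Chirikov–Vecheslavov [CV]. To my knowledge, the best rigorous instability results are the following.

* Bourgain and Kaloshin [BK] obtained drift in linear time $\tau\sim\varepsilon^{-1}$ when $\varepsilon$ is of order $e^{-n}$.
* Bounemoura [B] reached the size $\varepsilon_n=e^{-2n\log(n\log n)+O(n)}$, with drift time $C(C/\varepsilon_n)^{\gamma n}$ for a constant $\gamma$. His analytic version contains in addition an uncontrolled constant depending on $n$. He asked whether linear time is possible for such perturbations.

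### New results

Put $\ell=\min\{n,\log(e/\varepsilon)\}$ and $\Lambda=\varepsilon^{-1/(2\alpha n)}$.

**Theorem A (instability).** *For every $n\ge3$ and $0<\varepsilon\le1$ there are a trigonometric polynomial $f(\theta)$ with $\|f\|\le\varepsilon$ and a solution of $h+f$ such that $|I(t)|_\infty<1$ on $[0,\tau]$ and*
$$I_1(\tau)-I_1(0)\ge1,\qquad \tau\le \ell^{22}\,\varepsilon^{-1}\exp\big(C\varepsilon^{-\frac1{2\alpha(n-2)}}\big).$$

**Theorem B (stability).** *If $n\ge3$ and $\|f\|\le\varepsilon\le1$, then every solution in $\mathbb T^n\times B$ satisfies*
$$|I'(t)-I'(0)|\le 2^{-n}\varepsilon^{\frac1{2n}}+C\varepsilon|t|\,e^{-c\Lambda}.$$

**Corollary.** *For $e^{-n^2}\le\varepsilon\le1$,*
$$c\,e^{c\Lambda}\le\varepsilon\,T(n,\varepsilon)\le\ell^{22}e^{C\Lambda}.\tag{1}$$
*Moreover, let $\varepsilon_n\to0$ be any positive sequence, and let $T_n,\Lambda_n$ be the corresponding values of $T,\Lambda$.*

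1. *$T_n\le\varepsilon_n^{-O(1)}$ if and only if $\Lambda_n=O(n\log n)$.*
2. *$T_n=\varepsilon_n^{-1+o(1)}$ if and only if $\Lambda_n=o(n\log n)$.*
3. *If $T_n=O(1/\varepsilon_n)$, then $\varepsilon_n\ge e^{-O(n)}$.*
4. *If $\varepsilon_n=e^{-2n\log(n\log n)+O(n)}$, then $\log(\varepsilon_nT_n)\asymp(\log(1/\varepsilon_n))^{1/\alpha}$.*

*Proof.* Theorem B gives the lower bound in (1) for all $\varepsilon\le1$. Theorem A gives the upper bound, because $\varepsilon^{-1/(2\alpha(n-2))}\le e^3\Lambda$ when $\varepsilon\ge e^{-n^2}$. Items 3 and 4 follow.

Let $Q_n=\Lambda_n/\log(1/\varepsilon_n)=\Lambda_n/(2\alpha n\log\Lambda_n)$. Along indices with $\Lambda_n\le e$ we have $Q_n\to0$. The function $\Lambda/\log\Lambda$ increases on $[e,\infty)$, and $\Lambda_n=an\log n$ gives $Q_n\to a/(2\alpha)$. So $Q_n=O(1)$ exactly when $\Lambda_n=O(n\log n)$, and $Q_n\to0$ exactly when $\Lambda_n=o(n\log n)$. In both cases $\varepsilon_n\ge e^{-n^2}$ for large $n$. Taking logarithms in (1) gives items 1 and 2. ∎

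At Bounemoura's size, the exponent $\gamma n$ is therefore replaced by $1+o(1)$ when $\alpha>1$, and by a constant when $\alpha=1$. Linear time is impossible there, which answers his question. For $\varepsilon_n=n^{-\beta n}$, the minimal time is $\varepsilon_n^{-1+o(1)}$ if $0<\beta\le2\alpha$, and is superpolynomial if $\beta>2\alpha$.

**Scope.** For fixed $n$, Theorem A has the best known exponent, while Theorem B has only the classical one. The novelty is the uniformity in $n$. In the analytic case, the exponential factor in Theorem B can also be derived from Pöschel's explicit estimates in a weighted Fourier norm. Theorem B adds the uniform prefactor and the Gevrey case. In the range $\varepsilon\ge e^{-n}$, Theorem A loses a power of $\log(1/\varepsilon)$ against the linear time of [BK].

One may also count drift in $I_n$. Energy conservation gives
$$|I_n(t)-I_n(0)|\le R\sqrt n\,|I'(t)-I'(0)|+2\varepsilon.\tag{2}$$
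So for large $n$ and small $\varepsilon$ the lower bound in (1) loses at most a factor $C\sqrt n$, and items 1, 2 and 4 are unchanged.

### Method

The example is of Arnold's type [A]. Variational shadowing along a path with many nearly resonant modes goes back to [Be1, Be2, Z]. High powers of a sine appear in [LM], and frequency steps of size $1/q$ in [MS]. The main new ingredient is the path of Section 2. It is built by a continuous variant of Euclid's algorithm, so that every resonance involves at most three angles and all losses are polynomial in $n$.

Theorem B combines the averaging and resonance geometry of [LN, P] with a dimension-free approximation lemma, proved in Section 4. The use there of a complex parameter and a conformal map is in the spirit of work on the Hamming cube [EI].

## 2. A path with sparse resonances

Write $u=(x,t)\in\mathbb R^d\times\mathbb R$, and $\hat\omega=(\omega,1)$ for $\omega\in\mathbb R^d$.

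**Lemma 1.** *Let $d\ge1$ and $K\ge100$ be integers. There are a path $\omega:[-\frac34,\frac34]\to\mathbb R^d$ and a finite set $S\subset\mathbb Z^{d+1}$ with the following properties.*

1. *The first component of $\omega(\sigma)$ is $\sigma$, every component is 1-Lipschitz, and $|\omega|\le4/5$.*
2. *$\#S\le CdK$. Each $k\in S$ has at most three nonzero entries, and $|k|\le CK$.*
3. *For each $\sigma$ there is $S_\sigma\subset S$ such that $|k\cdot\hat\omega(\sigma)|\le2K^{1-d}$ for all $k\in S_\sigma$, and every point $(x,t)$ of*
$$\Omega_\sigma=\{u:\ |k\cdot u|\le\tfrac12\text{ for all }k\in S_\sigma\}$$
*satisfies $|x-t\omega(\sigma)|_\infty\le Cd$ and $|t|\le CdK^{d-1}$.*

*Proof.* Put $m=d-1$. Label the coordinates so that $t=u_0$ and $x=(u_{-1},u_1,\dots,u_m)$. We take
$$\omega_{-1}=\sigma,\qquad\omega_j=K^{-j}\rho_j(\sigma)\quad(0\le j\le m),$$
where $\rho_0=1$, $\rho_1=(3+\sigma)/2$, and the other Lipschitz functions $\rho_j$, with values in $[1,2]$, are constructed below. Put $r_j=K\rho_{j-1}/\rho_j$ for $j\ge1$.

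**Construction.** We maintain the following property on every subinterval, where osc denotes the oscillation on that subinterval:
$$\operatorname{osc}r_j<\tfrac16\quad\Longrightarrow\quad\operatorname{osc}\rho_j\le\tfrac{12}K\operatorname{osc}r_j.\tag{3}$$
It holds for $j=1$, since $\rho_1=K/r_1\le2$. Suppose it holds for $j$. We construct a Lipschitz function $\phi$ such that
$$\operatorname{dist}(\phi,\tfrac16\mathbb Z)=\operatorname{dist}(r_j,\tfrac16\mathbb Z),\qquad|\phi'|\le|r_j'|\ \text{ a.e.},\qquad\rho_{j+1}:=\rho_j\phi\in[1,2].\tag{4}$$

For $i\in\mathbb Z$, let $\Theta_i(r)$ be the unique point of $[\frac i{12},\frac{i+1}{12}]$ at the same distance from $\frac16\mathbb Z$ as $r$. Each $\Theta_i$ is 1-Lipschitz, and $\Theta_{i-1}=\Theta_i$ on $\frac i{12}+\frac16\mathbb Z$.

Let $\psi=3/(2\rho_j)$ and $\sigma_0=-\frac34$. Let $\sigma_{p+1}$ be the first point after $\sigma_p$ at which $|\psi-\psi(\sigma_p)|=\frac1{12}$, if there is one. This sequence is finite. The integers $i_p=\lfloor12\psi(\sigma_p)\rfloor$ satisfy $i_{p+1}=i_p\pm1$.

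On $[\sigma_p,\sigma_{p+1}]$ we have $\operatorname{osc}\rho_j\ge\frac1{18}>\frac2K$, so (3) gives $\operatorname{osc}r_j\ge\frac16$. Hence $\Theta_{i_p}(r_j)=\Theta_{i_{p+1}}(r_j)$ at some point of this interval. Define $\phi=\Theta_{i_p}(r_j)$ before that point and $\phi=\Theta_{i_{p+1}}(r_j)$ after it. After the last $\sigma_p$, keep $\phi=\Theta_{i_p}(r_j)$.

On the interval starting at $\sigma_p$, both $\phi$ and $\psi$ lie in $[\frac{i_p-1}{12},\frac{i_p+2}{12}]$. Thus $|\rho_j\phi-\frac32|=\rho_j|\phi-\psi|\le\frac12$, and (4) holds.

We now check (3) for $j+1$. Suppose $\operatorname{osc}r_{j+1}<\frac16$. Since $\phi=K/r_{j+1}\le2$,
$$\operatorname{osc}\phi\le\tfrac4K\operatorname{osc}r_{j+1}<\tfrac1{12}.$$
The function $\operatorname{dist}(\cdot,\frac16\mathbb Z)$ maps an interval of length $a$ onto one of length at least $\min(\frac a2,\frac1{12})$. So (4) gives $\operatorname{osc}r_j\le2\operatorname{osc}\phi<\frac16$. By (3) for $j$,
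$$\operatorname{osc}\rho_{j+1}\le2\operatorname{osc}\rho_j+2\operatorname{osc}\phi\le(\tfrac{48}K+2)\operatorname{osc}\phi\le\tfrac{12}K\operatorname{osc}r_{j+1}.$$

**Lipschitz bound.** From $r_{j+1}=K/\phi$ we get $\rho_{j+1}^2|r_{j+1}'|\le K\rho_j^2|r_j'|$. Since $\rho_1^2|r_1'|=K/2$, it follows that $\rho_j^2|r_j'|\le K^j/2$. Hence $|\rho_{j+1}'|\le2|\rho_j'|+K^j/2$, and by induction $|\rho_j'|\le K^{j-1}$. Also $|\omega|\le\frac34+\frac2{K-1}$. This proves item 1.

**Resonances.** Fix $\sigma$. By (4), for $1\le j<m$ there are $e_j=\pm1$ and integers $|a_j|\le13K$ with
$$6K\omega_{j+1}=a_j\omega_j+6e_j\omega_{j-1}.$$
Put $a_m=\lfloor\omega_{m-1}/\omega_m\rfloor$. Let $S_\sigma$ consist of the coefficient vectors of the forms
$$\begin{aligned}
\lambda_0(u)&=2Ku_1-3u_0-u_{-1}&&(\text{only if }m\ge1),\\
\lambda_j(u)&=6Ku_{j+1}-a_ju_j-6e_ju_{j-1}&&(1\le j<m),
\end{aligned}$$
together with those of $u_{m-1}-a_mu_m$ and $u_m$. At $\hat\omega$ the forms $\lambda_j$ vanish, and the last two forms take values in $[0,\omega_m]\subset[0,2K^{-m}]$. The set $S=\bigcup_\sigma S_\sigma$ satisfies item 2.

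Let $u\in\Omega_\sigma$ and $W_j=\omega_{j-1}u_j-\omega_ju_{j-1}$. Then
$$W_m=(\omega_{m-1}-a_m\omega_m)u_m-\omega_m(u_{m-1}-a_mu_m),$$
so $|W_m|\le2K^{-m}$. Direct substitution gives
$$6KW_{j+1}=\omega_j\lambda_j(u)-6e_jW_j\quad(1\le j<m),\qquad 2KW_1=\lambda_0(u)-W_0\quad(m\ge1).$$
By downward induction, $K^j|W_j|\le m+2$ for $1\le j\le m$, and $|W_0|\le2m+5$.

Put $v_j=u_j-u_0\omega_j$. Then $v_0=0$, $v_{-1}=-W_0$, and $\omega_{j-1}v_j=\omega_jv_{j-1}+W_j$. For $j\ge1$ this gives $|v_j|\le(2|v_{j-1}|+m+2)/K$, hence $|v_j|\le m+2$. Finally $|u_0|=|u_m-v_m|/\omega_m\le(m+3)K^m$. This proves item 3. ∎

## 3. Proof of Theorem A

### 3.1 The perturbation

Fix $d$ and $K$ as in Lemma 1. We first work with $d+2$ angles $(x,y,t)\in\mathbb T^d\times\mathbb T\times\mathbb T$. Let $M$ be a large constant, independent of $d$ and $K$. The constants $C$ in §§3.1–3.3 do not depend on $M$. Put
$$\delta=K^{-d},\qquad\nu=\lceil K^{2-1/\alpha}\rceil,\qquad\mu=d^{-4}e^{-4MK^{1/\alpha}},\qquad q=\lceil d^3\mu^{-2}\delta^{-1}\rceil,$$
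$$b(y)=\frac{|\sin\pi y|}\pi,\qquad\chi(y)=\sin^{2\nu}(\pi y),\qquad P(u)=\frac1{\#S}\sum_{k\in S}\sin^2(\pi k\cdot u).$$
The perturbation is the trigonometric polynomial
$$f=-\delta^2\Big(\tfrac12b(y)^2+\mu\,\chi(y)P(x,t)\Big).$$

In both norms, $\|e^{2\pi ik\cdot\theta}\|\le\exp(C\sum_j|k_j|^{1/\alpha})$. For (G), this follows from $\sum_l(X^l/l!)^\alpha\le e^{\alpha X}$.

The absolute values of the Fourier coefficients of $\chi$ form the law of a sum of $2\nu$ independent symmetric variables $\pm\frac12$. Hence $\sum_j|\hat\chi_j|e^{a|j|}\le2e^{\nu a^2/4}$ for $a\ge0$. Since $|j|^{1/\alpha}\le K^{1/\alpha}+K^{1/\alpha-1}|j|$, this bound and item 2 of Lemma 1 give $\|\chi P\|\le e^{CK^{1/\alpha}}$. For large $M$ we conclude that
$$\|f\|\le C_0\delta^2,\qquad\text{with }C_0\ge1.\tag{5}$$

We also need the classical formula
$$w(a):=\int_{\mathbb R}\frac{\cos(2\pi as)}{\cosh^{2\nu}s}\,ds=w(0)\frac{|\Gamma(\nu+i\pi a)|^2}{\Gamma(\nu)^2}=w(0)\prod_{j\ge0}\Big(1+\frac{\pi^2a^2}{(\nu+j)^2}\Big)^{-1}.$$
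Here $w(0)\ge\sqrt{\pi/\nu}$, because $\cosh s\le e^{s^2/2}$. The product is at least $e^{-2\pi^2a^2/\nu}$. Thus
$$w>0\ \text{ on }\mathbb R,\qquad w(a)\ge e^{-CK^{1/\alpha}}\ \text{ for }|a|\le2K.\tag{6}$$

### 3.2 The action of one segment

**Lemma 2.** *Let $p(\xi,s)$ be smooth, with values in $[0,1]$, and $CK$-Lipschitz in $\xi\in\mathbb R^d$. Suppose $s_+-s_-\ge\frac12d^3\mu^{-2}$ and $|\xi_+-\xi_-|\le Cd^{3/2}$. Let $E$ be the minimum of*
$$\int_{s_-}^{s_+}\Big(\tfrac12|\xi'|^2+\tfrac12(y'-b(y))^2+\mu\chi(y)p(\xi,s)\Big)ds\tag{7}$$
*over $H^1$ curves with $\xi(s_\pm)=\xi_\pm$ and $y(s_\pm)=\pm\frac12$. Then $E\le C\mu$, and*
$$E=\mu\int_0^\infty\frac{p(\xi_-,s_-+s)+p(\xi_+,s_+-s)}{\cosh^{2\nu}s}\,ds+O(K^2\mu^{5/4}).$$

*Proof.* The function $g(s)=\frac2\pi\arctan e^{-s}$ satisfies $g(0)=\frac12$, $g'=-b(g)$ and $\chi(g(s))=\cosh^{-2\nu}s$.

For the upper bound, split $[s_-,s_+]$ into three parts of equal length $\Delta$. Use the curve $(\xi_-,-g(s-s_-))$ on the first part and $(\xi_+,g(s_+-s))$ on the last, and interpolate linearly in between. The outer parts contribute at most the stated main term. The middle part contributes at most $Cd^3/\Delta+C\Delta e^{-2\Delta}\le C\mu^2$. In particular $E\le C\mu$.

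For the lower bound, take a minimizer. The $L^2$ norms of $\xi'$ and $y'-b(y)$ are at most $C\sqrt\mu$. Since $b$ is 1-Lipschitz, the Gronwall and Cauchy–Schwarz inequalities give
$$|y(s_-+s)+g(s)|+|\xi(s_-+s)-\xi_-|\le C\sqrt\mu\,e^s.$$
The analogous estimate holds at $s_+$. In (7), keep only the last term, and only on the two disjoint end intervals of length $s_*=\frac14\log(1/\mu)$. The function $\chi p$ is $CK^2$-Lipschitz in $(\xi,y)$. So $E$ is at least the main term minus
$$C\mu\big(K^2\sqrt\mu\,e^{s_*}+e^{-s_*}\big)\le CK^2\mu^{5/4}.\qquad∎$$

### 3.3 The orbit

We work on the universal cover, with the Lagrangian $\mathcal L=\frac12|\dot x|^2+\frac12\dot y^2-f$. For $0\le l\le q$ put $\sigma_l=-\frac34+\frac{3l}{2q}$ and $\omega^l=\omega(\sigma_l)$. Define $X_l\in\mathbb Z^d$ by $X_0=0$ and $X_{l+1}=X_l+\lfloor q\omega^l\rfloor$, with the integer part taken componentwise.

Consider points
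$$(x_l,t_l)=(X_l,lq)+u^l,\qquad u^l\in\Omega_{\sigma_l},$$
and $H^1$ curves on $[t_0,t_q]$ with $x(t_l)=x_l$ and $y(t_l)=l+\frac12$ for all $l$. For large $M$, Lemma 1 gives $|t_l-lq|\le q/4$.

Minimize $\int\mathcal L\,dt$ over all these points and curves. The minimum exists: each segment has a minimizer by Tonelli's theorem, its action is continuous in the endpoints, and the sets $\Omega_\sigma$ are compact. Fix a minimizer. It solves the Euler–Lagrange equations on each segment $[t_l,t_{l+1}]$. We show that it has no corners.

**Step 1: moving frame.** Fix $l$. On the segments adjacent to $t_l$, put
$$s=\delta(t-lq),\qquad\xi=x-X_l-(t-lq)\omega^l,\qquad p(\xi,s)=P(\xi+s\omega^l/\delta,\ s/\delta).$$
Since $P$ is $\mathbb Z^{d+1}$-periodic, $\mathcal L\,dt$ equals $\delta$ times the form integrated in (7), plus the differential of
$$\omega^l\cdot x-\tfrac12|\omega^l|^2t+\delta\int_0^yb.\tag{8}$$

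For $|j-l|\le1$, write $u^j=(v+\tau\omega^j,\tau)$. The value of $\xi$ at $(x_j,t_j)$ is
$$\big[X_j-X_l-(j-l)q\omega^l\big]+\tau(\omega^j-\omega^l)+v.$$
By Lemma 1, its sup norm is at most $Cd$. So, after an integer translation of $y$, Lemma 2 applies to these segments for every admissible choice of the points $u^j$.

**Step 2: velocities.** Put $e=y'-b(y)$. On each of these segments, the Euler–Lagrange equations give $|\xi''|\le1$ and $|y''|\le1$. Hence $|e'|\le2+|e|$ almost everywhere. By Lemma 2, the $L^2$ norms of $\xi'$ and $e$ are at most $C\sqrt\mu$. For large $M$, these facts force $|\xi'|\le\frac1{10}$ and $|e|\le\frac1{10}$ everywhere. Therefore, on the segments adjacent to $t_l$,
$$|\dot x-\omega^l|\le\delta,\qquad|\dot y|\le\delta.\tag{9}$$
Since $b(l+\frac12)=1/\pi>\frac1{10}$, the one-sided derivatives of $y$ at $t_l$ are positive.

**Step 3: $u^l$ is interior to $\Omega_{\sigma_l}$ for $0<l<q$.** Let $u^l=u$ vary, with the other points fixed. The total contribution of (8) over the two adjacent segments does not depend on $u$. By Lemma 2, the minimal action of these two segments is
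$$\text{const}+\delta\mu\big(\mathcal M(u)+O(K^2\mu^{1/4})\big),\qquad\mathcal M(u)=\int_{\mathbb R}\frac{P(u+s\hat\omega^l/\delta)}{\cosh^{2\nu}s}\,ds.$$
Since the kernel is even,
$$\mathcal M(u)-\mathcal M(0)=\frac1{\#S}\sum_{k\in S}w(k\cdot\hat\omega^l/\delta)\sin^2(\pi k\cdot u).$$
Every term is nonnegative by (6). If $u\in\partial\Omega_{\sigma_l}$, some $k\in S_{\sigma_l}$ has $|k\cdot u|=\frac12$, and this $k$ satisfies $|k\cdot\hat\omega^l|/\delta\le2K$. Hence
$$\mathcal M(u)-\mathcal M(0)\ge d^{-1}e^{-CK^{1/\alpha}}.$$
The error term is $O(K^2d^{-1}e^{-MK^{1/\alpha}})$. So for large $M$, every boundary point gives a larger action than $u=0$. We now fix $M$.

**Step 4: no corners.** Consider a small smooth variation of the minimizer, supported near $t_l$, where $0<l<q$. By Step 2, the varied $y$ still takes the value $l+\frac12$ at a time close to $t_l$. By Step 3, the corresponding point $(x,t)$ lies in $(X_l,lq)+\Omega_{\sigma_l}$. The varied curve is therefore admissible. So the minimizer is a weak solution of the Euler–Lagrange equations near $t_l$, and hence a smooth one.

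Setting $I'=(\dot x,\dot y)$, and taking the last action equal to $-\frac12|I'|^2-f$, we obtain a solution of $h+f$. By (9) and Lemma 1, it satisfies $|I|_\infty<1$, and $I_1$ increases by at least $\frac32-2\delta\ge1$. Its duration is
$$\tau\le2q^2\le8d^{22}e^{16MK^{1/\alpha}}K^{2d}.\tag{10}$$

### 3.4 Choice of parameters

Given $n$ and $\varepsilon$, let
$$K=\max\big\{100,\ \lceil(C_0/\varepsilon)^{1/(2(n-2))}\rceil\big\}.$$
Let $d$ be the least positive integer with $K^{2d}\ge C_0/\varepsilon$. Then
$$d\le n-2,\qquad d\le C\ell,\qquad K^{2d}\le C_0K^2/\varepsilon,\qquad K\le C\varepsilon^{-1/(2(n-2))}.$$
Apply the construction to the angles $\theta_1,\dots,\theta_{d+1},\theta_n$, and set the unused actions to zero. Theorem A follows from (5) and (10). ∎

## 4. Dimension-free approximation

The notation of Sections 2 and 3 is no longer in force. Truncating a Fourier series directly would lose a factor exponential in $n$. The next lemma avoids this loss. We use the norm $\|\cdot\|$ also for complex-valued functions of $\theta$ alone.

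**Lemma 3.** *There are $\lambda\in(0,1)$ and $C_1\ge1$, independent of $n$, and Fourier multipliers $\Pi_j$ on $\mathbb T^n$, for $j\ge0$, with the following properties. The symbol of $\Pi_j$ is real, even, and supported in $\{|k|_1\le C_1j^\alpha\}$. Whenever $\|g\|<\infty$,*
$$g=\sum_{j\ge0}\lambda^j\,\Pi_jg,\qquad\sup_{\mathbb T^n}|\Pi_jg|\le\|g\|.$$

*Proof.* For small $\eta>0$, let $U$ be the open complex $\eta$-neighbourhood of $[0,1]$. Put $w(k)=\lceil\eta|k|^{1/\alpha}\rceil$ for $k\in\mathbb Z$, and $W(k)=\sum_iw(k_i)$ for $k\in\mathbb Z^n$. Define
$$T_zg(\theta)=\sum_kz^{W(k)}\hat g_ke^{2\pi ik\cdot\theta},\qquad z\in U.$$
We have $|\hat g_k|\le C^n\|g\|\exp(-c\sum_i|k_i|^{1/\alpha})$, by a shift of contour in case (A) and integration by parts in case (G). So for small $\eta$, independent of $n$, the series converges absolutely and is holomorphic in $z$. We claim that, for $\eta$ small and independent of $n$,
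$$\sup_{\mathbb T^n}|T_zg|\le\|g\|\qquad(z\in U).\tag{11}$$

Given $z\in U$, choose $x\in[0,1]$ with $|z-x|<\eta$. For $k\in\mathbb Z\setminus\{0\}$, put $s_k=z^{w(k)}-x$. Then $|s_k|<\eta$ when $|k|\le\eta^{-\alpha}$, and always $|s_k|\le1+e^{\eta w(k)}$. By dominated convergence, for each fixed $a>0$,
$$\sup_{z\in U}\sum_{k\ne0}|s_k|e^{-a|k|^{1/\alpha}}\longrightarrow0\qquad(\eta\to0).\tag{12}$$

*Case (G).* For $k\ne0$ put $X=L(2\pi|k|)^{1/\alpha}$ and
$$\beta_k=\max_{l\ge1}(X^l/l!)^\alpha\ge(e^{X/2}-1)^\alpha.$$
Let $l(k)$ attain the maximum. By (12), we may assume $\sum_{k\ne0}|s_k|/\beta_k\le1$. Define measures on $\mathbb T$ by
$$m_0=x\delta_0+(1-x)\,du,\qquad m_l=\sum_{k:\,l(k)=l}s_k(2\pi ik)^{-l}e^{2\pi iku}\,du\quad(l\ge1).$$
The total variation of $m_l$ is at most $L^{\alpha l}/l!^\alpha$ for every $l\ge0$. Comparing Fourier coefficients gives
$$T_zg=\sum_{l\in\mathbb N^n}(m_{l_1}\otimes\dots\otimes m_{l_n})*\partial^lg.$$
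This proves (11).

*Case (A).* On the two circles $\mathbb T\pm i\varrho/2$, consider the real densities
$$p_\pm(u)=\frac12+\sum_{k\ge1}\left(\frac{\operatorname{Re}(z^{w(k)})\cos2\pi ku}{\cosh\pi\varrho k}\mp\frac{\operatorname{Im}(z^{w(k)})\sin2\pi ku}{\sinh\pi\varrho k}\right).$$
Together they define a measure $m$ with $\int e^{2\pi ik\zeta}\,dm(\zeta)=z^{w(k)}$ for every $k\in\mathbb Z$.

If each $z^{w(k)}$ with $k\ge1$ is replaced by $x$, both densities become
$$\frac{1-x}2+\frac x2\sum_{k\in\mathbb Z}\frac{e^{2\pi iku}}{\cosh\pi\varrho k}=\frac{1-x}2+\frac x{2\varrho}\sum_{j\in\mathbb Z}\frac1{\cosh(\pi(u+j)/\varrho)}\ge c,$$
by Poisson summation. By (12), $p_\pm>0$ for small $\eta$. So $m$ is a probability measure. Since $T_zg(\theta)=\int g(\theta+\zeta)\,dm^{\otimes n}(\zeta)$, we obtain (11).

*Conclusion.* Fix $\eta$. Let $\varphi$ be the conformal map from the unit disc onto $U$ with $\varphi(0)=0$ and $\varphi'(0)>0$. By symmetry it has real coefficients, and $\varphi(\lambda)=1$ for some $\lambda\in(0,1)$. Define $\Pi_j$ by
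$$T_{\varphi(\zeta)}g=\sum_{j\ge0}\zeta^j\,\Pi_jg.$$
Cauchy's inequality and (11) give the bound on $\Pi_jg$. Taking $\zeta=\lambda$ gives the expansion of $g$. The symbol of $\Pi_j$ vanishes unless $W(k)\le j$, and in that case $|k|_1^{1/\alpha}\le\sum_i|k_i|^{1/\alpha}\le j/\eta$. ∎

## 5. Proof of Theorem B

We begin with a version of Pöschel's resonance geometry.

**Lemma 4.** *Let $A\ge2$, $K\ge1$ and $0<r_0\le(AK)^{-n}$. For each $p\in\mathbb R^{n-1}$ there are $r\in[r_0,r_0(AK)^{n-1}]$ and $p^*\in\mathbb R^{n-1}$, with $|p^*-p|\le r$, such that $\omega=(p^*,1)$ satisfies*
$$k\cdot\omega=0\quad\text{or}\quad|k\cdot\omega|\ge AKr/2\qquad\text{for all }k\in\mathbb Z^n\text{ with }|k|\le K.$$

*Proof.* Write $k'$ for the first $n-1$ components of $k$. At stage $j$ we have integer vectors $k_1,\dots,k_j$ with $k_1',\dots,k_j'$ independent. Let $V_j\ge1$ be the volume that the $k_i'$ span, and put $r_j=r_0(AK)^j/V_j$. We also have a point $p_j$ with $k_i\cdot(p_j,1)=0$ for $i\le j$ and $|p_j-p|\le r_j$. We start with $p_0=p$ and $V_0=1$.

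Suppose some $k$ with $|k|\le K$ has $0<|k\cdot(p_j,1)|<AKr_j/2$. Assume first that $k'$ lies in the span of the $k_i'$. By Cramer's rule, $k\cdot(p_j,1)\in\Delta^{-1}\mathbb Z$, where $\Delta$ is a nonzero $j\times j$ minor of $(k_1',\dots,k_j')$, and $\Delta=1$ if $j=0$. By the Cauchy–Binet formula, $|\Delta|\le V_j$. Hence $|k\cdot(p_j,1)|\ge1/V_j\ge AKr_j$, a contradiction.

So the component $k_\perp$ of $k'$ orthogonal to that span is nonzero. Put $k_{j+1}=k$. Then $r_{j+1}=AKr_j/|k_\perp|\ge2r_j$. Moving $p_j$ along $k_\perp$ by less than $r_{j+1}/2$ gives a suitable $p_{j+1}$. The process stops at some $j\le n-1$. ∎

### Parameters

We choose in turn a small constant $c_0$, a large constant $A$ and a large constant $M$. Put $\kappa=\varepsilon^{-1/(2n)}$. Let $N\ge0$ be the largest integer with
$$K:=C_1N^\alpha\le\kappa/(AM).$$
If $N=0$, then $\Lambda\le C$, and the theorem follows from $|\dot I|=|\partial_\theta f|\le C\varepsilon$. So assume $N\ge1$. Then $N\ge c\Lambda$. Put $s=c_0N^{1-\alpha}$ and $I^0=I(0)$.

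### Step 1: approximation

In case (A) let $\tilde f=f$. In case (G) let $\tilde f$ be the Taylor polynomial of $f$ in $I$, of degree $N$, at $I^0$. For small $c_0$,
$$\|\tilde f(\cdot,I)\|\le\varepsilon\qquad\text{for complex }I\text{ with }|I-I^0|_\infty<s.$$
In case (G) this holds because $s^{|l|}/l!\le c_0^{|l|}/l!^\alpha$ for $|l|\le N$.

Also in case (G), the norm of $D^jf$ as a multilinear form for the sup norm is at most
$$\sum_{|l|=j}\frac{j!}{l!}\sup|\partial^lf|\le j!^\alpha L^{-\alpha j}\varepsilon.$$
For small $c_0$, Taylor's formula therefore gives $|\nabla(f-\tilde f)|\le C\varepsilon e^{-N}$ at points of $\mathbb T^n\times B$ with $|I-I^0|_\infty<s$.

Introduce an auxiliary variable $z$, and set
$$F(\theta,I,z)=\sum_{j=0}^N(\lambda z)^j\,\Pi_j\tilde f(\theta,I),\qquad|z|<\lambda^{-1/3}.$$
A trigonometric polynomial $Q$ with spectrum in $\{|k|_1\le a\}$ satisfies, for real $\theta$ and $v$,
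$$|Q(\theta+iv)|\le e^{2\pi a|v|}\sup_{\mathbb T^n}|Q|,\qquad|v\cdot\nabla Q(\theta)|\le2\pi a|v|\sup_{\mathbb T^n}|Q|.$$
These are Bernstein's inequalities, applied along lines. Choose $c_0$ so that also $e^{2\pi C_1c_0}\le\lambda^{-1/3}$. Then for $|\operatorname{Im}\theta|<s$ and $|I-I^0|_\infty<s$,
$$|F|\le\bar\varepsilon:=C_2\varepsilon,\qquad C_2=(1-\lambda^{1/3})^{-1}.$$
Estimating the terms with $j>N$ by the inequalities of Bernstein and Cauchy, we also get
$$|\nabla(f-F|_{z=1})|\le C\varepsilon e^{-cN}\qquad\text{on }\mathbb T^n\times\{I\in B:\ |I-I^0|_\infty\le s/2\}.\tag{13}$$

Call a holomorphic function of $(\theta,I,z)$ *graded* if, for each $k$, its $k$-th Fourier coefficient vanishes at $z=0$ to order at least $N|k|_1/K$. The function $F$ is graded, since $C_1j^\alpha\le Kj/N$ for $j\le N$.

Sums, products, derivatives in $(\theta,I)$, translations in $\theta$ and integrals over a parameter all preserve gradedness. So does composition with the flow $\Phi^t$ of a graded Hamiltonian. Indeed, $g\circ\Phi^t$ is analytic in $t$, and its derivatives at $t=0$ are iterated Poisson brackets.

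### Step 2: domains

Apply Lemma 4 with $p=I'(0)$ and $r_0=\sqrt{\bar\varepsilon}$. This is allowed for large $M$, since $r_0(AK)^n\le\sqrt{C_2}\,M^{-n}$. We obtain $p^*$, $\omega$ and $r$ with
$$\sqrt{\bar\varepsilon}\le r\le r_{\max}:=\sqrt{C_2}\,M^{1-n}/\kappa.$$
Put $\gamma=AKr/2$ and $s_1=s/20$. Since $s\ge c_0/\kappa$, a large $M$, independent of $n$, ensures that
$$6r_{\max}\le2^{-n}/\kappa,\qquad8R\sqrt n\,r_{\max}\le s_1.\tag{14}$$

Let $J=I-(p^*,I_n^0)$. Up to an additive constant, $h=\omega\cdot J+Z_0$ with $Z_0=\frac12J'\cdot J'$. For $0<u\le9$ define the complex domains
$$D_u=\{|\operatorname{Im}\theta|<us_1,\ |J'|<ur,\ |J_n|<us_1\}.$$
On these domains $|I-I^0|_\infty<s/2$. Give tangent vectors the norm $|(\Theta,Y)|_*=\max(|\Theta|/s_1,|Y|/r)$, and covectors the dual norm. If $|g|\le a$ on $D_u$, Cauchy's inequality along lines gives, on $D_{u-\beta}$,
$$|dg|_*\le a/\beta,\qquad|X_g|_*\le a/(\beta rs_1).\tag{15}$$
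Here $X_g$ is the Hamiltonian vector field of $g$.

### Step 3: averaging

Let $\psi$ be the probability density on $\mathbb R$ proportional to $(\sin(\pi t/2)/t)^4$. It has a finite first moment, and $\int\psi(t)e^{2\pi iat}dt=0$ for $|a|\ge1$. For a function $P$, put
$$\bar P=\int\psi(t)P(\theta+t\omega/\gamma)\,dt,\qquad\chi_P=-\int\psi(t)\int_0^{t/\gamma}P(\theta+v\omega)\,dv\,dt.$$
Then $\omega\cdot\partial_\theta\chi_P=P-\bar P$. The function $\bar P$ has only modes with $|k\cdot\omega|<\gamma$. On each $D_u$ we have $\sup|\bar P|\le\sup|P|$ and $\sup|\chi_P|\le C\gamma^{-1}\sup|P|$.

Put $\beta_j=\frac16(2^{-j}+N^{-1})$, $u_0=9$ and $u_{j+1}=u_j-2\beta_j$. Then $u_N\ge8$. Starting from $P_0=F$, we successively conjugate $h+F$, for $j\le N$, to
$$\omega\cdot J+Z_j+P_j\quad\text{on }D_{u_j},\qquad Z_j=Z_0+\sum_{i<j}\bar P_i,\qquad|P_j|\le4^{-j}\bar\varepsilon,$$
with $P_j$ graded. All bounds are uniform in $|z|<\lambda^{-1/3}$.

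Suppose this is done for some $j<N$. We have $\gamma s_1\ge cANr$ and $\beta_j\ge1/(6N)$. So by (15), on $D_{u_j-\beta_j}$,
$$|X_{\chi_{P_j}}|_*\le x_j:=\frac{C4^{-j}\bar\varepsilon}{Ar^2}\le\frac{C4^{-j}}A,$$
where $C$ does not depend on $A$ or $M$. For large $A$ we have $x_j<\beta_j$. Hence the flow $\Phi_j^t$ of $\chi_{P_j}$ maps $D_{u_{j+1}}$ into $D_{u_j-\beta_j}$ for $|t|\le1$. After composition with $\Phi_j^1$, the new remainder is the graded function
$$P_{j+1}=(Z_j+P_j)\circ\Phi_j^1-(Z_j+P_j)+\int_0^1\big[(\bar P_j-P_j)\circ\Phi_j^t-(\bar P_j-P_j)\big]dt.$$
On $D_{u_j-\beta_j}$ we have $|dZ_0|_*\le9r^2$. For $i\le j$ we also have there
$$|dP_i|_*,\ |d\bar P_i|_*\le4^{-i}\bar\varepsilon/\beta_i\le6\cdot2^{-i}r^2.$$
Therefore $|P_{j+1}|\le39r^2x_j\le4^{-j-1}\bar\varepsilon$ for large $A$. This completes the induction.

For large $A$, the symplectic map $\Phi=\Phi_0^1\circ\dots\circ\Phi_{N-1}^1$ satisfies $|\Phi-\mathrm{id}|_*\le\sum_jx_j\le\frac1{10}$ on $D_8$.

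Let $Y=Z_N-Z_0$, and let $Y^0$ be the part of $Y$ with modes $k\cdot\omega=0$. It is an average of translates of $Y$, so both $Y$ and $Y^0$ are bounded by $2\bar\varepsilon$. Every mode of $Y-Y^0$ has $0<|k\cdot\omega|<\gamma$, and hence $|k|_1>K$ by Lemma 4. Since $Y$ is graded, $Y-Y^0$ vanishes at $z=0$ to order at least $N$. Schwarz's lemma gives $|Y-Y^0|\le4\bar\varepsilon\lambda^{N/3}$ at $z=1$.

From now on $z=1$, so all the functions and maps above are real at real points. With $G=Z_0+Y^0$, we have on $D_8$
$$(h+F)\circ\Phi=\text{const}+\omega\cdot J+G+P,$$
$$\{G,\omega\cdot J\}=0,\qquad|G-Z_0|\le2r^2,\qquad|P|\le C\varepsilon e^{-cN}.$$

### Step 4: confinement

By Cauchy's inequality, $|D\Phi-\mathrm{Id}|_*\le\frac1{10}$ on $D_7$. By the contraction principle, $\Phi$ has a real inverse $\Psi$ on the real part of $D_6$, with values in $D_7$, and
$$|\Psi-\mathrm{id}|_*\le\tfrac1{10},\qquad|D\Psi|_*\le2.$$

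Put $\mathcal E=G\circ\Psi$. Along a solution of $h+f$ that lies in $D_6$,
$$\dot{\mathcal E}=(dG\cdot X_P)\circ\Psi+(dG\circ\Psi)\,D\Psi\,X_{f-F}.$$
On $D_7$ we have $|dG|_*\le Cr^2$. Using (13), (15) and $1/s_1\le CN^{\alpha-1}$, and decreasing $c$, we get
$$|\dot{\mathcal E}|\le rV,\qquad V=C\varepsilon e^{-cN}.$$

Initially $|J'|\le r$, so $\mathcal E\le\frac12(1.1r)^2+2r^2<3r^2$. While $|J'|\le5r$, inequalities (2) and (14) give $|J_n|\le s_1$, so the solution stays in $D_6$. At a point with $|J'|=5r$ we would have $\mathcal E\ge\frac12(4.9r)^2-2r^2>10r^2$. Therefore, as long as the solution remains in $\mathbb T^n\times B$,
$$|I'(t)-I'(0)|\le6r\qquad\text{for }|t|\le r/V.$$

Restart the argument at time $r/V$, and repeat. The radius may change at each restart, but it stays in $[\sqrt{\bar\varepsilon},r_{\max}]$, and $V$ does not change. Summing over the complete time intervals and the last incomplete one gives
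$$|I'(t)-I'(0)|\le6V|t|+6r_{\max}.$$
Negative times are treated in the same way. By (14) and $N\ge c\Lambda$, this is Theorem B. ∎
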